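# SHARP MOMENT CONDITIONS AND MINIMAX RECURSIVE ESTIMATION FOR TIME VARYING AUTOREGRESSIVE PROCESSES

Claude

*Autonomous unpublished manuscript*

We determine the exact order of the maximal $L^p$-risk of the normalized least mean squares (NLMS) estimator for time varying autoregressions with i.i.d. innovations and $\beta$-Hölder coefficients, $0<\beta\le1$. Moulines, Priouret and Roueff bounded this risk using moments of order $\max(4,3p)$. For unit variance innovations, their bound holds if and only if $\mathbb E|\varepsilon|^p<\infty$ for models of order one, and if and only if $\mathbb E[|\varepsilon|^p\log(e+|\varepsilon|)]<\infty$ for higher orders. Under a finite variance alone, NLMS can miss the minimax rate whatever its step-size. We then give a recursive estimator with fixed memory which attains this rate for every $\beta>0$ and every $p<\infty$. It needs only two moments and no smoothness of the innovation variance. A second version adapts to $\beta$ at the smallest possible logarithmic cost.

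**1. Introduction.** Consider the time varying autoregressive (TVAR) model

$$(1)\qquad X_{k+1,n}=\boldsymbol\theta(k/n)^T\mathbf X_{k,n}+\sigma((k+1)/n)\,\varepsilon_{k+1,n},\qquad 0\le k<n,$$

where

– $\mathbf X_{k,n}=[X_{k,n}\cdots X_{k-d+1,n}]^T$ collects the last $d$ observations,

– $\boldsymbol\theta:[0,1]\to\mathbb R^d$ is the function to be estimated,

– $\sigma$ is an unknown positive function and the $\varepsilon_{k,n}$ are standardized innovations.

We drop the index $n$ when possible and write $\boldsymbol\theta_k=\boldsymbol\theta(k/n)$, $\sigma_k=\sigma(k/n)$. The NLMS algorithm with step-size $\mu$ is

$$(2)\qquad \hat{\boldsymbol\theta}_0=0,\qquad \hat{\boldsymbol\theta}_{k+1}=\hat{\boldsymbol\theta}_k+\mu\,(X_{k+1}-\hat{\boldsymbol\theta}_k^T\mathbf X_k)\frac{\mathbf X_k}{1+\mu|\mathbf X_k|^2},$$

and $\boldsymbol\theta(t)$ is estimated by $\hat{\boldsymbol\theta}_n(t;\mu)=\hat{\boldsymbol\theta}_{[tn]}$, where $[\cdot]$ is the integer part.

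Moulines, Priouret and Roueff ([17], Theorem 2) proved that, for small $\mu$ and uniformly over stable $\beta$-Hölder coefficients with $\beta\le1$,

$$(3)\qquad \|\hat{\boldsymbol\theta}_n(t;\mu)-\boldsymbol\theta(t)\|_p\le M\big(|\boldsymbol\theta(0)|e^{-\delta\mu tn}+\sqrt\mu+(n\mu)^{-\beta}\big),$$

provided that the innovations have $q\ge4$ moments and $p\le q/3$. By combining two step-sizes, they reached the rate $n^{-\beta/(2\beta+1)}$ for $\beta\le2$, when $p<q/4$ and $\sigma$ is as smooth as $\boldsymbol\theta$. Their minimax lower bound ([17], Theorem 4) covers every $\beta>0$ and requires only two moments and a bounded Fisher information. This paper closes the gap between these two sets of assumptions.

The closest later result is that of Roueff and Sánchez-Pérez [18]. They obtain the minimax rate for every $\beta$ by combining Yule–Walker estimators computed on windows of growing length. They assume a $\beta$-smooth local spectral density, and verify their deviation condition for i.i.d. innovations with moments of all orders. Giraud, Roueff and Sanchez-Perez [8] adapt to $\beta$ for the time-averaged prediction risk, and Arkoun [2] gives an adaptive pointwise estimator for $d=1$, $\beta\le1$ and Gaussian noise. Limit distributions of local polynomial and self-weighted estimators are derived in [1, 14], and a local stochastic gradient recursion is studied in [10]. General stability results for products of random matrices are given in [6, 11]. The drift condition of [6] is known to hold for autoregressions under exponential moments.

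Several of our tools are borrowed. Recursive least squares with forgetting and a local polynomial model appears in [12]; see [13] for on-line tracking of smooth regression functions. We combine it with self-weighting [16] and with the truncation used in robust mean estimation (see, e.g., [4]). Our excitation bound is a small-ball argument in the spirit of [19]. The adaptive rule is the version of Lepski's method [15] due to Goldenshluger and Nemirovski [9], and the matching lower bound follows [3, 15]. From [17] we use the stability of the model and the splitting of the NLMS error into three terms.

Section 2 states the results. Section 3 establishes the excitation property on which all the upper bounds rest. Sections 4 and 5 bound the NLMS risk from above and from below. Section 6 treats the new estimators, and Section 7 the minimax lower bounds. A martingale inequality is proved in the Appendix.

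**2. Main results.** We write $|\cdot|$ for the Euclidean and operator norms and $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$. The first assumption is that of [17], with a moment order $q\ge2$.

(A1) For each $n$, the variables $\mathbf X_{0,n},\varepsilon_{1,n},\dots,\varepsilon_{n,n}$ are independent, and the $\varepsilon_{k,n}$ are centered with unit variance. Moreover, $\sup_n\|\mathbf X_{0,n}\|_q<\infty$ and $\sup_{k,n}\|\varepsilon_{k,n}\|_q<\infty$.

The second is a nondegeneracy condition.

(ND) $\kappa:=\inf_{k,n}\mathbb E|\varepsilon_{k,n}|>0$.

REMARK 1. Condition (ND) is automatic if $q>2$, by Hölder's inequality, or if the innovations share one law. It also holds under the Fisher information condition of [17], which makes the densities uniformly bounded. It cannot be dropped. If $\mathbf X_{0,n}=0$ and $\mathbb P(\varepsilon_{k,n}\ne0)=n^{-2}$, all observations vanish with probability tending to one, and no estimator is consistent.

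Write $\beta=\ell+\alpha$ with $\ell\in\mathbb N$ and $\alpha\in(0,1]$. Let $L>0$, $\rho\in(0,1)$ and $0<\sigma_-\le\sigma_+$. As in [17], $\mathcal C=\mathcal C(\beta,L,\rho,\sigma_-,\sigma_+)$ is the set of pairs $(\boldsymbol\theta,\sigma)$ such that, for all $s,t\in[0,1]$,

– $|\boldsymbol\theta(t)|\le L$ and $|\boldsymbol\theta^{(\ell)}(s)-\boldsymbol\theta^{(\ell)}(t)|\le L|s-t|^\alpha$,

– $1-\sum_j\theta_j(t)z^j\ne0$ for $|z|<1/\rho$,

– $\sigma_-\le\sigma(t)\le\sigma_+$.

No regularity of $\sigma$ is required. By [17], Lemma 1, $|\boldsymbol\theta(t)|\le2^d$ on $\mathcal C$. Throughout, $M$ and $c$ are positive constants which may change from line to line. They never depend on $n$, on time indices, on the tuning parameters $\mu$ and $x$, or on $(\boldsymbol\theta,\sigma)\in\mathcal C$.

We measure the tails of the innovations by

$$\omega_r(u)=\max_{1\le k\le n}\mathbb E\big[|\varepsilon_{k,n}|^r\mathbf 1\{|\varepsilon_{k,n}|>u\}\big],\qquad \Gamma_{r,n}=\sum_{l=0}^n\omega_r(e^l).$$

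THEOREM 1. *Assume* (A1) *with $q\ge2$ and* (ND). *Let $p\in[1,q]$ and $\beta\in(0,1]$. There exist $M,\delta>0$ such that, for all $\mu\in(0,1]$, $n\ge1$, $t\in[0,1]$ and $(\boldsymbol\theta,\sigma)\in\mathcal C$,*

$$(4)\qquad \|\hat{\boldsymbol\theta}_n(t;\mu)-\boldsymbol\theta(t)\|_p\le M\big(|\boldsymbol\theta(0)|e^{-\delta\mu tn}+\sqrt\mu+(n\mu)^{-\beta}+\mu\,\Gamma_{q,n}^{1/q}\big).$$

*The last term can be omitted if $p<q$ or if $d=1$.*

Thus (3) holds for all $p<q$. The next result shows that the range $p\le q$ is optimal and that the extra term is really present.

THEOREM 2. *Let $p\ge1$ and $\beta\in(0,1]$. Assume* (A1) *with $q=2$, that all $\varepsilon_{k,n}$ have the law of a fixed variable $\varepsilon$, and that $\sup_n\|\mathbf X_{0,n}\|_p<\infty$. Set*

$$\mathcal R_n(\mu)=\sup_{(\boldsymbol\theta,\sigma)\in\mathcal C}\|\hat{\boldsymbol\theta}_n(1;\mu)-\boldsymbol\theta(1)\|_p.$$

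*If $\mathbb E|\varepsilon|^p=\infty$, then $\mathcal R_n(\mu)=\infty$ for $n\ge2$. Otherwise there exists $\mu_0>0$ such that, uniformly in $\mu\in(0,\mu_0]$ and $n\ge1/\mu$,*

$$(5)\qquad \mathcal R_n(\mu)\asymp\sqrt\mu+(n\mu)^{-\beta}+\mathbf 1\{d\ge2\}\;\mu\,\Big(\mathbb E\big[|\varepsilon|^p\min\{n,\log(e+|\varepsilon|)\}\big]\Big)^{1/p}.$$

Here $\asymp$ means that the ratio of the two sides lies between two positive constants, which may depend on the law of $\varepsilon$. Theorem 1, together with the limit $n\to\infty$ in (5), gives the following.

COROLLARY 3. *In the setting of Theorem 2, the bound* (3) *holds for all small $\mu$, all $n$ and $t$, and uniformly over $\mathcal C$, if and only if*

$$\mathbb E|\varepsilon|^p<\infty\quad(d=1),\qquad\qquad \mathbb E\big[|\varepsilon|^p\log(e+|\varepsilon|)\big]<\infty\quad(d\ge2).$$

REMARK 2. The logarithm has a simple origin. An outlier of size $T$ moves the estimate by about $\mu T$. For a time of order $\log T$ the regressors then stay aligned with one direction, and the error orthogonal to that direction is not corrected.

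REMARK 3. Take $d\ge2$, $p=2$, and a law such that $\mathbb E[\varepsilon^2\mathbf 1\{|\varepsilon|>u\}]\asymp1/\log\log u$ as $u\to\infty$. The expectation in (5) is then of order $n/\log n$. The best step-size in $[1/n,\mu_0]$ gives the rate $(n\log n)^{-\beta/(2\beta+2)}$, which is polynomially slower than $n^{-\beta/(2\beta+1)}$.

A different algorithm is therefore needed under two moments, even for $\beta\le1$. Fix a degree $m\ge0$, a forgetting rate $\mu\in(0,1/2]$ and a number $x\ge1$. Put $h_k=k\wedge\mu^{-1}$, $\lambda_k=(h_{k+1}/x)^{1/2}$ and

$$U_k=\frac{\mathbf X_k}{\sqrt{1+|\mathbf X_k|^2}},\qquad Y_k=\Big(\frac{X_{k+1}}{\sqrt{1+|\mathbf X_k|^2}}\wedge\lambda_k\Big)\vee(-\lambda_k).$$

Let $\varphi(u)=[1\ u\cdots u^m]^T$, and let $B$ be the matrix such that $B(\varphi(u)\otimes v)=\varphi(u+1)\otimes v$ for all $u\in\mathbb R$ and $v\in\mathbb R^d$. With $z_k=\varphi(0)\otimes U_k$, $G_0=0$ and $\mathbf y_0=0$, define

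$$(6)\qquad G_{k+1}=(1-\mu)BG_kB^T+z_kz_k^T,\qquad \mathbf y_{k+1}=(1-\mu)B\mathbf y_k+Y_kz_k.$$

Let $\boldsymbol\theta^\circ_k$ consist of the first $d$ coordinates of $G_k^{-1}\mathbf y_k$, with $\boldsymbol\theta_k^\circ=0$ if $G_k$ is singular. The estimator $\tilde{\boldsymbol\theta}_k$ is the projection of $\boldsymbol\theta_k^\circ$ on the cube $\mathcal K_0=[-2^d,2^d]^d$. The number of stored variables and of operations per step depends only on $d$ and $m$.

THEOREM 4. *Assume* (A1) *with $q=2$ and* (ND), *and let $\beta\in(0,m+1]$. There exists $M$ such that, for all $\mu\in(0,1/2]$, $y\ge x\ge1$, $n\ge1$, $t\in[1/n,1]$ and $(\boldsymbol\theta,\sigma)\in\mathcal C$, with $h=h_{[tn]}$,*

$$(7)\qquad \mathbb P\Big(|\tilde{\boldsymbol\theta}_{[tn]}-\boldsymbol\theta(t)|>M\Big(\frac y{\sqrt{xh}}+\Big(\frac hn\Big)^\beta\Big)\Big)\le Me^{-y}.$$

Integrating this tail bound gives the following; for $t<1/n$ the error is simply bounded.

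COROLLARY 5. *Take $x=1$ and $\mu=n^{-2\beta/(2\beta+1)}/2$. For every $p<\infty$ there exists $M$ such that, for all $n\ge1$ and $t\in[0,1]$,*

$$(8)\qquad \sup_{(\boldsymbol\theta,\sigma)\in\mathcal C}\|\tilde{\boldsymbol\theta}_{[tn]}-\boldsymbol\theta(t)\|_p\le M\max\big\{(1+tn)^{-1/2},\,n^{-\beta/(2\beta+1)}\big\}.$$

By Remark 1, the lower bound of [17], Theorem 4, is thus attained recursively at every fixed $t>0$, for all $\beta>0$, under the assumptions of that theorem.

Suppose now that $\beta$ is unknown and that $n\ge3$. Run (6) with $x=\log n$ for each $\mu=2^{-a}$, $a=1,\dots,\lceil\log_2n\rceil$. For each run and each $k\ge1$, set

$$D_k=\operatorname{diag}(1,h_k^{-1},\dots,h_k^{-m})\otimes I_d,\qquad \bar G_k=h_k^{-1}D_kG_kD_k.$$

At time $k$, let $\mathcal K_a$ be the closed cube with center $\boldsymbol\theta_k^\circ$ and half-side $K|\bar G_k^{-1}|\sqrt{\log n/h_k}$, computed from run $a$. Take $\mathcal K_a=\mathbb R^d$ if $G_k$ is singular. Let $\check{\boldsymbol\theta}_k$ be the center of the last nonempty box in the sequence $\mathcal K_0,\ \mathcal K_0\cap\mathcal K_1,\ \mathcal K_0\cap\mathcal K_1\cap\mathcal K_2,\dots$, and put $\check{\boldsymbol\theta}_0=0$. This takes $O(\log n)$ stored variables and operations per step.

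THEOREM 6. *Assume* (A1) *with $q=2$ and* (ND), *and let $1\le p<\infty$. There exists $K_*$, depending only on $p,d,m$ and $\sigma_+$, with the following property. For every $K\ge K_*$, $\beta\in(0,m+1]$, $L$, $\rho$ and $\sigma_-$,*

$$\sup_{n\ge3}\ \sup_{(\boldsymbol\theta,\sigma)\in\mathcal C}\Big\|\sup_{t\in[0,1]}\frac{|\check{\boldsymbol\theta}_{[tn]}-\boldsymbol\theta(t)|}{\psi_n(t)}\Big\|_p<\infty,$$

*where*

$$\psi_n(t)=\max\Big\{\Big(\frac{\log n}{1+tn}\Big)^{1/2},\Big(\frac{\log n}n\Big)^{\beta/(2\beta+1)}\Big\}.$$

The rule requires upper bounds on $\beta$ and $\sigma$, but no other information on the class. Our last result shows that (8) is optimal at every $t$, and that the logarithm in the adaptive rate $(\log n/n)^{\beta/(2\beta+1)}$ is unavoidable. Both facts already hold for Gaussian innovations.

THEOREM 7. *Let the innovations be standard Gaussian, $\mathbf X_{0,n}=0$ and $\beta>0$.*

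(i) *There exists $c>0$ such that, for all $n\ge1$, $t\in[0,1]$ and all estimators $\hat{\boldsymbol\delta}$ based on $X_1,\dots,X_{[tn]}$,*

$$\sup_{\mathcal C}\|\hat{\boldsymbol\delta}-\boldsymbol\theta(t)\|_1\ge c\max\{(1+tn)^{-1/2},n^{-\beta/(2\beta+1)}\}.$$

(ii) *For every $a>0$ there exists $c>0$ such that the following holds for large $n$ and all $t\in[0,1]$. If an estimator based on $X_1,\dots,X_n$ satisfies $\|\hat{\boldsymbol\delta}\|_1\le n^{-a-\beta/(2\beta+1)}$ under $(\boldsymbol\theta,\sigma)=(0,\sigma_+)$, then*

$$\sup_{\mathcal C}\|\hat{\boldsymbol\delta}-\boldsymbol\theta(t)\|_1\ge c\,(\log n/n)^{\beta/(2\beta+1)}.$$

For large $n$, the premise of (ii) is met, with some $a>0$, by any estimator which is minimax up to logarithms at a smoothness $\beta'>\beta$.

**3. Excitation of the TVAR process.** In this section we assume (A1) and (ND), and $\beta>0$ is arbitrary. Let $\mathcal F_k$ be the $\sigma$-field generated by $\mathbf X_0,\varepsilon_1,\dots,\varepsilon_k$.

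If $\beta>1$, the Taylor polynomials of degree $\ell$ of $\boldsymbol\theta$ are bounded by $2L$ on $[0,1]$, so their coefficients are bounded. Hence, in all cases,

$$(9)\qquad |\boldsymbol\theta(s)-\boldsymbol\theta(t)|\le M|s-t|^{\beta\wedge1}.$$

Write (1) as $\mathbf X_{k+1}=\Theta_k\mathbf X_k+\sigma_{k+1}\varepsilon_{k+1}e_1$, where $\Theta_k$ is the companion matrix of $\boldsymbol\theta_k$ and $e_1,\dots,e_d$ is the canonical basis. Fix $\tau\in(\rho,1)$. Proposition 13 of [17] states that, under (9) and the root condition, a product of $l$ consecutive matrices $\Theta_k$ has norm at most $M\tau^l$, uniformly in $n$ and over the class. Iterating the recursion and using the Minkowski and Cauchy–Schwarz inequalities, we get, for $0\le j\le k\le n$,

$$(10)\qquad \|\mathbf X_k\|_q\le M,\qquad |\mathbf X_k|^2\le M\Big(\tau^{k-j}|\mathbf X_j|^2+\sum_{i=j+1}^k\tau^{k-i}\varepsilon_i^2\Big).$$

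Although $\mathbf X_k$ may have only two moments, the time that it spends at a high level has exponential moments.

LEMMA 8. *For every $\nu\in(0,1]$ and every set $I$ of $l$ consecutive integers in $\{0,\dots,n\}$,*

$$\mathbb E\exp\Big(c\sum_{k\in I}1\wedge(\nu|\mathbf X_k|^2)\Big)\le Me^{\nu l}.$$

PROOF. There exists $M'$ such that $\sum_{i\ge0}1\wedge(M\tau^iu)\le M'\log(1+u)$ for all $u\ge0$. Indeed, the sum is $O(u)$ for $u\le1$ and $O(1+\log u)$ for $u>1$. Let $j=\min I$. By (10) and the subadditivity of $u\mapsto1\wedge u$, the sum in the lemma is at most

$$M'\log(1+\nu|\mathbf X_j|^2)+M'\sum_{i=j+1}^{j+l-1}\log(1+\nu\varepsilon_i^2).$$

Take $c=1/M'$. By independence, the expectation is at most $(1+\nu\mathbb E|\mathbf X_j|^2)(1+\nu)^{l-1}$. □

Put $b=\sigma_-\kappa/4$ and $\varpi=\kappa^2/16$.

LEMMA 9. *For $1\le k\le n$ and any $\mathcal F_{k-1}$-measurable $Z$,*

$$(11)\qquad \mathbb P(|X_k-Z|\ge b\mid\mathcal F_{k-1})\ge\varpi.$$

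*Moreover, for $2d-1\le i\le n$,*

$$(12)\qquad \mathbb P\big(|\det[\mathbf X_{i-d+1}\cdots\mathbf X_i]|\ge b^d\mid\mathcal F_{i-2d+1}\big)\ge\varpi^d.$$

PROOF. Since $\varepsilon_k$ is centered with unit variance, $\kappa/2\le\mathbb E\varepsilon_k^+\le\kappa/4+\mathbb P(\varepsilon_k\ge\kappa/4)^{1/2}$. The same holds for $-\varepsilon_k$. So both events $\{\pm\varepsilon_k\ge\kappa/4\}$ have probability at least $\varpi$, which gives (11).

Put $\xi_l=X_{i-2d+2+l}$. Up to the order of its rows, the matrix in (12) is the Hankel matrix $(\xi_{l+l'})_{0\le l,l'<d}$. Let $\Delta_r$ be its leading minor of order $r$, with $\Delta_0=1$. Then $\Delta_r=\xi_{2r-2}\Delta_{r-1}+\Delta_r'$, where $\Delta_{r-1}$ and $\Delta'_r$ depend only on the $\xi_l$ with $l<2r-2$. By (11), the event $\{|\Delta_r|\ge b|\Delta_{r-1}|\}$ has probability at least $\varpi$ given $\mathcal F_{i-2d+2r-1}$. Successive conditioning over $r=1,\dots,d$ gives (12). □

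Given $R\ge1$, call a set $J$ of $d$ consecutive indices a *good block* if $|\mathbf X_j|\le R$ for all $j\in J$ and $|\det[\mathbf X_j]_{j\in J}|\ge b^d$. The matrix $\sum_{j\in J}\mathbf X_j\mathbf X_j^T$ then has determinant at least $b^{2d}$ and norm at most $dR^2$. Therefore

$$(13)\qquad \sum_{j\in J}\mathbf X_j\mathbf X_j^T\ge c_0I_d,\qquad c_0=b^{2d}(dR^2)^{1-d}.$$

PROPOSITION 10. *There exist $R\ge1$ and $\gamma>0$ such that any set $I$ of $l$ consecutive integers in $\{0,\dots,n\}$ contains at least $\gamma l$ disjoint good blocks, with probability at least $1-Me^{-cl}$.*

PROOF. By enlarging $M$, we may assume $l\ge2d$. Let $l'=[l/(2d)]\ge l/(4d)$. Consider the $l'$ disjoint blocks ending at $i_s=\min I+2ds-1$, $1\le s\le l'$. By (12) and the Azuma–Hoeffding inequality, at least $\varpi^dl'/2$ of them satisfy the determinant condition, except with probability $\exp(-\varpi^{2d}l'/2)$.

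Apply Lemma 8 with $\nu=R^{-2}$. The probability that more than $\varpi^dl'/4$ indices $k\in I$ have $|\mathbf X_k|>R$ is at most $M\exp(l/R^2-c\varpi^dl'/4)$, where $c$ and $M$ do not depend on $R$. This is exponentially small in $l$ if $R$ is large enough. Outside these two events, at least $\varpi^dl'/4$ blocks are good. □

**4. Proof of Theorem 1.** Define

$$A_j=I_d-\frac{\mu\mathbf X_j\mathbf X_j^T}{1+\mu|\mathbf X_j|^2}=(I_d+\mu\mathbf X_j\mathbf X_j^T)^{-1},\qquad g_j=\frac{\mu\sigma_{j+1}\mathbf X_j}{1+\mu|\mathbf X_j|^2},\qquad a_j=1\wedge(\mu|\mathbf X_j|^2).$$

Let $\Psi(k,j)=A_{k-1}\cdots A_j$, with $\Psi(j,j)=I_d$. We have

$$|A_j|\le1,\qquad |I_d-A_j|\le a_j,\qquad |g_j|\le\sigma_+\sqrt\mu,\qquad \|g_j\|_q\le M\mu.$$

*Step* 1. *Stability of the algorithm.*

PROPOSITION 11. *There exists $\delta_0>0$ such that, for $\mu\in(0,1]$ and $0\le j\le k\le n$,*

$$(14)\qquad \mathbb P\big(|\Psi(k,j)|>e^{-\delta_0\mu(k-j)}\big)\le Me^{-c(k-j)}.$$

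*Consequently, for each $r<\infty$ there exist $M,\delta>0$ such that*

$$(15)\qquad \|\Psi(k,j)\|_r\le Me^{-\delta\mu(k-j)}.$$

PROOF. Consider a good block, relabeled $0,\dots,d-1$. Let $|y_0|=1$, $y_{s+1}=A_sy_s$ and $\zeta_s=\mathbf X_s^Ty_{s+1}$. Then $y_s=y_{s+1}+\mu\zeta_s\mathbf X_s$, so that

$$|y_d|^2\le1-2\mu\sum_s\zeta_s^2,\qquad y_0=y_{s+1}+\mu\sum_{i\le s}\zeta_i\mathbf X_i.$$

The second relation gives $|\mathbf X_s^Ty_0|\le(1+R^2)\sum_i|\zeta_i|$. By (13), $c_0\le d^2(1+R^2)^2\sum_i\zeta_i^2$. Hence the product of the $A_s$ over a good block has norm at most $e^{-c\mu}$. All other factors are contractions, so Proposition 10 gives (14). Since $|\Psi(k,j)|\le1$ and $\mu\le1$, (15) follows. □

*Step* 2. *Decomposition of the error.* The recursion (2) reads

$$\hat{\boldsymbol\theta}_{j+1}=A_j\hat{\boldsymbol\theta}_j+(I_d-A_j)\boldsymbol\theta_j+g_j\varepsilon_{j+1}.$$

Let $k=[tn]$. Since $\sum_{j<k}\Psi(k,j+1)(I_d-A_j)=I_d-\Psi(k,0)$,

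$$(16)\qquad \hat{\boldsymbol\theta}_k-\boldsymbol\theta(t)=-\Psi(k,0)\boldsymbol\theta(t)+\sum_{j<k}\Psi(k,j+1)(I_d-A_j)(\boldsymbol\theta_j-\boldsymbol\theta(t))+V(\varepsilon),$$

where, for a sequence $\eta$, $V(\eta)=\sum_{j<k}\Psi(k,j+1)g_j\eta_{j+1}$.

Put $N=\lceil1/\mu\rceil$, so that $1\le\mu N\le2$. Let $k_s=(k-sN)\vee0$ and $I_s=\{k_{s+1},\dots,k_s-1\}$. Below, $s$ ranges over the integers with $0\le sN<k$. By (15) and Lemma 8, for each $r<\infty$,

$$(17)\qquad \|\Psi(k,k_s)\|_r\le Me^{-\delta s},\qquad \Big\|\sum_{j\in I_s}a_j\Big\|_r\le M.$$

*Step* 3. *The transient and bias terms.* We have $|\boldsymbol\theta(t)|\le|\boldsymbol\theta(0)|+Lt^\beta$ and $t^\beta e^{-\delta\mu tn}\le M(n\mu)^{-\beta}$. By (15), the first term of (16) therefore has $L^p$-norm at most $M(|\boldsymbol\theta(0)|e^{-\delta\mu tn}+(n\mu)^{-\beta})$.

For $j\in I_s$, we have $|\Psi(k,j+1)|\le|\Psi(k,k_s)|$ and $|\boldsymbol\theta_j-\boldsymbol\theta(t)|\le M(s+1)(n\mu)^{-\beta}$. By (17) with $r=2p$, the second term of (16) has $L^p$-norm at most

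$$M(n\mu)^{-\beta}\sum_s(s+1)e^{-\delta s}\le M(n\mu)^{-\beta}.$$

*Step* 4. *The stochastic term.* Write

$$V(\eta)=\sum_s\Psi(k,k_s)W_s(\eta),\qquad W_s(\eta)=\sum_{j\in I_s}\Psi(k_s,j+1)g_j\eta_{j+1}.$$

If each $\eta_j$ is a centered function of $\varepsilon_j$ and $\|\eta_j\|_q\le M$, Lemma A.1 gives

$$(18)\qquad \|W_s(\eta)\|_q\le M\mu(N^{1/2}+N^{1/q})\le M\sqrt\mu.$$

If $p<q$, Hölder's inequality, (17) and (18) give

$$(19)\qquad \|V(\varepsilon)\|_p\le M\sqrt\mu.$$

If $p=q$ and $d=1$, then (11) gives $\mathbb E[A_i^q\mid\mathcal F_{i-1}]\le1-\mu\varpi b^2/(1+b^2)$ for $i\ge1$. Hence $\mathbb E[\Psi(k,k_s)^q\mid\mathcal F_{k_s}]\le Me^{-cs}$. Since $W_s(\varepsilon)$ is $\mathcal F_{k_s}$-measurable, (19) again follows from (18).

For $p=q$ and general $d$, we truncate each innovation at a level which grows exponentially with its age. Let $c$ be the constant in (14), $c'=1\wedge(c/(2q))$ and $T_s=e^{c'sN}$. For $j\in I_s$ with $s\ge1$, let $\eta'_{j+1}$ be the variable $\varepsilon_{j+1}\mathbf 1\{|\varepsilon_{j+1}|\le T_s\}$ minus its mean. For $j\in I_0$, let $\eta'_{j+1}=\varepsilon_{j+1}$. Put $\eta''=\varepsilon-\eta'$.

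For $s\ge1$, $|W_s(\eta')|\le2\sigma_+\sqrt\mu\,NT_s$. Splitting according to the event in (14) and using (18), we obtain

$$\|\Psi(k,k_s)W_s(\eta')\|_q\le M\sqrt\mu\,\big(e^{-\delta_0s}+NT_se^{-csN/q}\big)\le M\sqrt\mu\,\big(e^{-\delta_0s}+Ne^{-c'sN}\big).$$

As $\sum_{s\ge1}Ne^{-c'sN}\le1/c'$, this and (18) for $s=0$ yield $\|V(\eta')\|_q\le M\sqrt\mu$.

For $r\in\{2,q\}$, the monotonicity of $\omega_r$ gives

$$\sum_{j<k}\|\eta''_{j+1}\|_r^r\le2^rN\sum_{s\ge1}\omega_r(T_s)\le2^r\sum_{i=1}^n\omega_r(e^{c'i})\le M\Gamma_{r,n}.$$

Lemma A.1, applied to the whole range $0\le j<k$, then shows that

$$\|V(\eta'')\|_q\le M\mu\big(\Gamma_{2,n}^{1/2}+\Gamma_{q,n}^{1/q}\big).$$

If $q=2$ the two terms coincide. If $q>2$, then $\omega_2(u)\le Mu^{2-q}$ and $\Gamma_{2,n}$ is bounded. This proves (4). □

**5. Proof of Theorem 2.** We have $\hat{\boldsymbol\theta}_n=Z+g_{n-1}\varepsilon_n$ with $Z$ and $g_{n-1}$ measurable for $\mathcal F_{n-1}$. By (11), $\mathbb P(g_{n-1}\ne0)>0$ if $n\ge2$. The risk is therefore infinite when $\mathbb E|\varepsilon|^p=\infty$.

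Assume now that $\mathbb E|\varepsilon|^p<\infty$. Counting the integers $l\in[0,n]$ with $e^l<|\varepsilon|$ shows that the expectation in (5) lies between $\Gamma_{p,n}/2$ and $\Gamma_{p,n}+M$. The upper bound thus follows from Theorem 1 with $q=p\vee2$. For the lower bound, take $\sigma\equiv\sigma_+$, write $\mathcal R=\mathcal R_n(\mu)$ and put $\vartheta=L\wedge\rho$. It suffices to prove that

$$(20)\qquad \mathcal R\ge c\sqrt\mu,\qquad \mathcal R+M\sqrt\mu\ge c(n\mu)^{-\beta},\qquad \mathcal R+M\sqrt\mu\ge c\mu\Gamma_{p,n}^{1/p}\quad\text{if }d\ge2.$$

*Step* 1. *Fluctuations.* Take $\boldsymbol\theta=0$, so that $\mathbf X_j=\sigma[\varepsilon_j\cdots\varepsilon_{j-d+1}]^T$ for $j\ge d$. Let $w\in(0,1/2]$ be chosen below; the constants $M$ of this step do not depend on it. Put $N=[w/\mu]$ and $j_0=n-N$. Both exceed $d$ when $\mu$ is small. With sums over $j_0\le j<n$, let

$$H=\sum g_j\varepsilon_{j+1},\qquad S=\sum a_j.$$

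Define $u_{j_0}=0$, $u_{j+1}=A_ju_j+g_j\varepsilon_{j+1}$ and $u^*=\max_j|u_j|$. Then $|\hat{\boldsymbol\theta}_j|\le|\hat{\boldsymbol\theta}_{j_0}|+u^*$, and so

$$|\hat{\boldsymbol\theta}_n-\hat{\boldsymbol\theta}_{j_0}-H|=\Big|\sum(I_d-A_j)\hat{\boldsymbol\theta}_j\Big|\le S\,(|\hat{\boldsymbol\theta}_{j_0}|+u^*).$$

The $a_j$ lie in $[0,1]$, have mean at most $M\mu$, and are independent at lags $d$ or more. Hence $\mathbb ES^2\le Mw$. Lemma A.1 gives $\|u^*\|_2\le M\sqrt{w\mu}$, so $\mathbb E[Su^*]\le Mw\sqrt\mu$.

By (19), $\|\hat{\boldsymbol\theta}_{j_0}\|_{3/2}\le M\sqrt\mu$. The first $d$ terms of $S$ have $L^3$-norm at most $M\mu^{1/3}$, and the others are independent of $\hat{\boldsymbol\theta}_{j_0}$. Hence $\mathbb E[S|\hat{\boldsymbol\theta}_{j_0}|]\le M(w+\mu^{1/3})\sqrt\mu$.

As $\mathbb E[H\mid\mathcal F_{j_0}]=0$, we have $\mathbb E|\hat{\boldsymbol\theta}_{j_0}+H|\ge\mathbb E|\hat{\boldsymbol\theta}_{j_0}|$, and thus $\mathbb E|\hat{\boldsymbol\theta}_{j_0}+H|\ge\mathbb E|H|/2$. The law of $H$ does not depend on $n$, and its first coordinate is

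$$\mu\sigma^2\sum\frac{\varepsilon_j\varepsilon_{j+1}}{1+\mu|\mathbf X_j|^2}.$$

By orthogonality and dominated convergence, removing the denominators changes this by $o(\mu\sqrt N)$ in $L^2$ as $\mu\to0$. The central limit theorem for the 1-dependent sequence $(\varepsilon_j\varepsilon_{j+1})$ then gives $\mathbb E|H|\ge\sigma^2\mu\sqrt N/2$ for small $\mu$. Altogether,

$$\mathbb E|\hat{\boldsymbol\theta}_n|\ge\sqrt\mu\,\big(\sigma^2\sqrt w/6-Mw-M\mu^{1/3}\big).$$

Choosing first $w$ and then $\mu_0$ small proves the first bound in (20).

*Step* 2. *Bias.* Take $\boldsymbol\theta(s)=\vartheta(s-t_0)_+^\beta e_1$, where $t_0=1-w/(n\mu)$ and $w\in(0,1/2]$ is a new constant. Then $(\boldsymbol\theta,\sigma)\in\mathcal C$, and $\Delta:=|\boldsymbol\theta(1)|=\vartheta w^\beta(n\mu)^{-\beta}$. We have

$$\hat{\boldsymbol\theta}_n=\sum_{j<n}\Psi(n,j+1)(I_d-A_j)\boldsymbol\theta_j+V(\varepsilon).$$

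At most $w/\mu$ terms of the sum are nonzero, and each has $L^1$-norm at most $M\mu\Delta$. For small $w$, (19) gives $\mathbb E|\hat{\boldsymbol\theta}_n-\boldsymbol\theta(1)|\ge\Delta/2-M\sqrt\mu$. This is the second bound.

*Step* 3. *Outliers.* Let $d\ge2$ and $\boldsymbol\theta\equiv\vartheta e_1$, with companion matrix $\Theta$. Put $v_i=\Theta^ie_1$. Then $v_i=[\vartheta^i\cdots\vartheta\ 1\ 0\cdots0]^T$ for $i<d$, and $v_i$ is proportional to $v_{d-1}$ for $i\ge d$. In all cases $|v_i|\ge\vartheta^i$.

Let $P_i$ be the orthogonal projector on $v_i^\perp$, and $Q=P_{d-1}\cdots P_0$. The vector $e_d$ is orthogonal to $v_0,\dots,v_{d-2}$ and is not parallel to $v_{d-1}$. So $Qe_d=P_{d-1}e_d\ne0$, and $Q\neq0$.

Let $d+1\le l\le n-d$ and $j=n-l$. Apply (11) to the most recent observation that appears in a nonzero coordinate of $Q\mathbf X_j$. This gives $\mathbb P(|Q\mathbf X_j|\ge c_1)\ge\varpi$ for some $c_1>0$. By (10), (16) and (19), $\mathbf X_j$ and $\hat{\boldsymbol\theta}_j-\boldsymbol\theta$ are bounded in $L^1$. Hence, for a large constant $R_1$, the event

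$$F_j=\{|Q\mathbf X_j|\ge c_1,\ |\mathbf X_j|\le R_1,\ |\hat{\boldsymbol\theta}_j-\boldsymbol\theta|\le R_1\}\in\mathcal F_j$$

has probability at least $\varpi/2$. For a constant $C>2$ to be chosen, put $T_l=Cl^2\vartheta^{-l}/\mu$ and

$$E_l=F_j\cap\{|\varepsilon_{j+1}|>T_l\}\cap\{|\varepsilon_i|\le2(n-i+1)\text{ for }j+2\le i\le n\}.$$

The three events on the right are independent, and the last has probability at least $1-\pi^2/24>1/2$ by Chebyshev's inequality. The $E_l$ are pairwise disjoint, because $T_l>2l$.

On $E_l$, for $0\le i\le l-2$, we have $\mathbf X_{j+1+i}=\sigma\varepsilon_{j+1}v_i+y_i$, where

$$|y_i|\le Ml,\qquad |\sigma\varepsilon_{j+1}v_i|\ge\sigma Cl^2/\mu,$$

and $M$ does not depend on $C$. The matrix $A_{j+1+i}$ differs from the projector on $\mathbf X_{j+1+i}^\perp$ by at most $1/(\mu|\mathbf X_{j+1+i}|^2)$. That projector differs from $P_i$ by the sine of the angle between the two directions, which is at most $|y_i|/|\sigma\varepsilon_{j+1}v_i|$. For large $C$ we obtain $|A_{j+1+i}-P_i|\le M/(Cl)$.

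All these matrices are contractions and $P_{l-2}\cdots P_0=Q$. Telescoping therefore gives $|\Psi(n,j+1)-Q|\le M/C$. On $F_j$, we have $|Qg_j|\ge\mu\sigma c_1/(1+R_1^2)$ and $|g_j|\le\mu\sigma R_1$. Thus, for large $C$, $|\Psi(n,j+1)g_j|\ge2c_2\mu$ on $E_l$, where $c_2>0$ does not depend on $C$. Now

$$\hat{\boldsymbol\theta}_n-\boldsymbol\theta=\Psi(n,j)(\hat{\boldsymbol\theta}_j-\boldsymbol\theta)+\sum_{i=j}^{n-1}\Psi(n,i+1)g_i\varepsilon_{i+1}.$$

Since $\mu|\varepsilon_{j+1}|\ge Cl^2$ on $E_l$, it follows that, for large $C$,

$$|\hat{\boldsymbol\theta}_n-\boldsymbol\theta|\ge2c_2\mu|\varepsilon_{j+1}|-R_1-\sigma l^2\ge c_2\mu|\varepsilon_{j+1}|\qquad\text{on }E_l.$$

Summing over these disjoint events yields

$$\mathcal R^p\ge\frac\varpi4(c_2\mu)^p\sum_{l=d+1}^{n-d}\omega_p(T_l).$$

Let $l_0=\lceil\log(1/\mu)\rceil$. There is an integer constant $C'\ge1$ such that $T_l\le e^{C'l+l_0}$. By monotonicity, $C'\omega_p(T_l)$ dominates the sum of the $\omega_p(e^i)$ over $C'l+l_0\le i<C'(l+1)+l_0$. As $l$ varies, these ranges cover all but at most $M+l_0$ indices of $\{0,\dots,n\}$. Since $\omega_p$ is bounded,

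$$\mathcal R^p\ge c\mu^p\big(\Gamma_{p,n}-M(1+l_0)\big).$$

Finally $\mu(1+l_0)^{1/p}\le M\sqrt\mu$, which gives the third bound in (20). □

**6. Proofs of Theorems 4 and 6.** Fix $1\le k\le n$ and write $h=h_k$, so that $1\le h\le n$. For a lag $0\le i<k$, let $j=k-1-i$ and $Z_i=\varphi(i/h)\otimes U_j$. Unrolling (6) gives

$$\bar G_k=\frac1h\sum_{i<k}(1-\mu)^iZ_iZ_i^T,\qquad \frac1hD_k\mathbf y_k=\frac1h\sum_{i<k}(1-\mu)^iZ_iY_j.$$

By Taylor's formula at $(k-1)/n$, there are vectors $\mathbf c_0=\boldsymbol\theta_{k-1},\mathbf c_1,\dots,\mathbf c_m$ such that

$$\boldsymbol\theta_j=\sum_{l=0}^m(i/h)^l\mathbf c_l+\mathbf r_i,\qquad |\mathbf r_i|\le L(i/n)^\beta.$$

Let $\mathbf c$ be the vector obtained by stacking the $\mathbf c_l$, and put

$$\Xi_k=\frac1h\sum_{i<k}(1-\mu)^iZ_i(Y_j-Z_i^T\mathbf c).$$

If $G_k$ is invertible, then $D_k^{-1}G_k^{-1}\mathbf y_k-\mathbf c=\bar G_k^{-1}\Xi_k$. Since $D_k$ leaves the first $d$ coordinates unchanged,

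$$(21)\qquad |\boldsymbol\theta_k^\circ-\boldsymbol\theta_{k-1}|\le|\bar G_k^{-1}|\,|\Xi_k|.$$

6.1. *Two preliminary bounds.*

LEMMA 12. *There exist $K_0=K_0(d,m,\sigma_+)$ and $K_1=K_1(m,L)>0$ such that, for $y\ge x$,*

$$\mathbb P\Big(|\Xi_k|>K_0\frac y{\sqrt{xh}}+K_1\Big(\frac hn\Big)^\beta\Big)\le2d(m+1)e^{-y}.$$

PROOF. Considering separately the cases $h=1/\mu$ and $h=k$, we find $C_m$ such that

$$(1-\mu)^i(1+i/h)^{2m+1}\le C_me^{-i/(2h)},\qquad 0\le i<k.$$

We also have $|Z_i|\le(1+i/h)^m$ and $\sum_{i\ge0}e^{-i/(2h)}\le3h$. Split

$$Y_j-Z_i^T\mathbf c=U_j^T\mathbf r_i+\zeta_j+\eta_{j+1},$$

where $\zeta_j=\mathbb E[Y_j\mid\mathcal F_j]-\boldsymbol\theta_j^TU_j$ and $\eta_{j+1}=Y_j-\mathbb E[Y_j\mid\mathcal F_j]$. The first term contributes at most $3C_mL(h/n)^\beta$ to $|\Xi_k|$.

Before truncation, the response has conditional mean $\boldsymbol\theta_j^TU_j$ and conditional second moment at most $v=4^d+\sigma_+^2$. Truncating a number $u$ at level $\lambda$ changes it by at most $u^2/\lambda$. Hence

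$$|\zeta_j|\le v/\lambda_j\le v\sqrt x\,\big(h^{-1/2}+(j+1)^{-1/2}\mathbf 1\{j+1\le h\}\big).$$

So the second term contributes at most $5C_mv\sqrt{x/h}$.

Each coordinate of the third contribution is a sum of martingale differences in $j$. They are bounded by $2C_m/\sqrt{xh}$, and their conditional variances sum to at most $3C_m^2v/h$. Freedman's inequality [7] states that a sum of martingale differences bounded by $b'$, with total conditional variance at most $v'$, exceeds $\sqrt{2v'y}+b'y$ in absolute value with probability at most $2e^{-y}$. Since $\sqrt{x/h}\le\sqrt{y/h}\le y/\sqrt{xh}$, a union bound over the coordinates concludes the proof. □

LEMMA 13. *There exists $c_*>0$ such that $\mathbb P(\lambda_{\min}(\bar G_k)<c_*)\le Me^{-c_*h}$.*

PROOF. By enlarging $M$, we may assume that $h$ exceeds any given constant. By Proposition 10, with probability at least $1-Me^{-ch}$, the indices $k-[h],\dots,k-1$ contain $J\ge\gamma h/2$ disjoint good blocks. We work on this event. For the corresponding lags, $(1-\mu)^i\ge1/4$. By (13), on each good block, $\sum U_jU_j^T\ge c_0(1+R^2)^{-1}I_d$.

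Let $u_1<\dots<u_J$ be the values of $i/h$ at the smallest lags of these blocks. They lie in $[0,1]$ and are at least $1/h$ apart. Take a unit vector $\mathbf f$ with blocks $\mathbf f_0,\dots,\mathbf f_m\in\mathbb R^d$, and put $f(u)=\sum_lu^l\mathbf f_l$. Then $\mathbf f^TZ_i=f(i/h)^TU_j$, and $f$ is $M$-Lipschitz on $[0,1]$. Replacing $f(i/h)$ by $f(u_s)$ on the $s$th block, we get

$$\mathbf f^T\bar G_k\mathbf f\ge\frac ch\sum_{s=1}^J|f(u_s)|^2-\frac M{h^2}.$$

Let $J'=[J/(m+1)]\ge ch$. For $1\le s\le J'$, the $m+1$ points $u_s,u_{s+J'},\dots,u_{s+mJ'}$ are at least $J'/h\ge c$ apart. By Lagrange interpolation, the sum of $|f|^2$ over these points is at least $c\sum_l|\mathbf f_l|^2=c$. Summing over $s$ gives $\mathbf f^T\bar G_k\mathbf f\ge c-M/h^2$, uniformly in $\mathbf f$. □

6.2. *Proof of Theorem* 4. Let $k=[tn]$. By (9),

$$(22)\qquad |\boldsymbol\theta(t)-\boldsymbol\theta_{k-1}|\le Mn^{-(\beta\wedge1)}\le M\big(h^{-1/2}+(h/n)^\beta\big).$$

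Projection on $\mathcal K_0$ does not increase the distance to $\boldsymbol\theta(t)$. By (21) and Lemmas 12 and 13, the probability in (7) is thus at most $Me^{-y}+Me^{-c_*h}$. This proves (7) if $y\le c_*h$.

If $y>c_*h$, then $y/\sqrt{xh}\ge\sqrt{c_*}$. The error is bounded by the diameter of $\mathcal K_0$, so the event in (7) is empty for large $M$. □

6.3. *Proof of Theorem* 6. Take $K_*=(p+2)K_0+1$. Define $H$ by $K_1(H/n)^\beta=\sqrt{\log n/H}$, so that

$$\sqrt{\log n/H}\asymp(\log n/n)^{\beta/(2\beta+1)}.$$

The error is bounded, so we may assume $n$ large enough that $2\le H\le n$. Let $a^*=[\log_2H]$.

Apply Lemma 12 with $y=(p+2)\log n$ to all $k\le n$ and all runs $a\le a^*$. Apply Lemma 13 to run $a^*$ and all $k$ such that $h_k\ge(p+1)c_*^{-1}\log n$. All the resulting bounds hold on an event $\Omega_n$ of probability at least $1-Mn^{-p}$.

On $\Omega_n$, for $a\le a^*$, we have $h_k\le H$ and hence $|\Xi_k|\le K\sqrt{\log n/h_k}$. By (21), $\boldsymbol\theta_{k-1}$ belongs to $\mathcal K_0\cap\dots\cap\mathcal K_{a^*}$. This intersection is therefore nonempty, and $\check{\boldsymbol\theta}_k\in\mathcal K_{a^*}$. With $h_k=k\wedge2^{a^*}\ge k\wedge(H/2)$, we obtain

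$$|\check{\boldsymbol\theta}_k-\boldsymbol\theta_{k-1}|\le M\sqrt{\log n/h_k}.$$

Indeed, if $h_k\ge(p+1)c_*^{-1}\log n$, this follows from $|\bar G_k^{-1}|\le1/c_*$. Otherwise it follows from the boundedness of $\mathcal K_0$.

Together with the first inequality in (22), this bounds the error by $M\psi_n(t)$ on $\Omega_n$ for all $t\ge1/n$. The case $t<1/n$ is trivial. Outside $\Omega_n$, the ratio of the error to $\psi_n(t)$ is at most $M\sqrt n$, which contributes at most $Mn^{-p/2}$ to the $p$th moment. □

**7. Proof of Theorem 7.** Take $\sigma\equiv\sigma_+$ and compare $\boldsymbol\theta=0$ with $\boldsymbol\theta=fe_1$, where $0\le f\le\rho\wedge\frac12$. Let $\mathbb P_0,\mathbb P_1$ be the corresponding laws of $X_1,\dots,X_k$, and $\mathcal R_0,\mathcal R_1$ the $L^1$-risks at $t$ of an estimator based on these observations. Under $\mathbb P_1$, $\mathbb EX_j^2\le4\sigma^2/3$. The Kullback–Leibler divergence of $\mathbb P_1$ from $\mathbb P_0$ thus satisfies

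$$\mathsf D=\sum_{j<k}\frac{f(j/n)^2\,\mathbb E_1X_j^2}{2\sigma^2}\le\sum_{j<k}f(j/n)^2.$$

For any event $E$, the data processing inequality gives $\mathbb P_1(E)\log(1/\mathbb P_0(E))\le\mathsf D+\log2$. Take $E=\{|\hat{\boldsymbol\delta}|\ge f(t)/2\}$. Either $\mathbb P_1(E)<1/2$, or $\mathbb P_0(E)\ge e^{-2\mathsf D}/4$. Hence

$$(23)\qquad \mathcal R_1\ge f(t)/4\qquad\text{or}\qquad \mathcal R_0\ge f(t)e^{-2\mathsf D}/8.$$

Let $\epsilon>0$ be small. The choice $f\equiv\epsilon(1+tn)^{-1/2}$ with $k=[tn]$ gives $\mathsf D\le\epsilon^2$, and hence the first bound in (i).

Next, let $\phi:\mathbb R\to[0,1]$ be a $C^\infty$ function supported in $[-1,1]$ with $\phi(0)=1$. For $w\in[1/n,1]$, put $f(s)=\epsilon w^\beta\phi((s-t)/w)$. For $\epsilon$ small enough, independently of $w$ and $t$, we have $(fe_1,\sigma)\in\mathcal C$. Moreover, $\mathsf D\le3\epsilon^2nw^{2\beta+1}$ for all $k\le n$. The choice $w=n^{-1/(2\beta+1)}$ completes the proof of (i).

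For (ii), take $w=(\log n/n)^{1/(2\beta+1)}$ and $6\epsilon^2<a$. The second alternative in (23) would give $\mathcal R_0\ge\epsilon w^\beta n^{-6\epsilon^2}/8$. For large $n$ this contradicts the assumption on $\hat{\boldsymbol\delta}$. So $\mathcal R_1\ge\epsilon w^\beta/4$. □

## APPENDIX: A MARTINGALE INEQUALITY

We use two classical inequalities (see [5]). Let $(M_j)$ be a real martingale starting at zero, with increments $\xi_j$. For $r\ge1$, the Burkholder–Davis–Gundy inequality states that $\|\max_j|M_j|\|_r$ and $\|(\sum\xi_j^2)^{1/2}\|_r$ are comparable. For $r\ge2$, Rosenthal's inequality bounds them by a constant times

$$\Big\|\sum\mathbb E[\xi_j^2\mid\mathcal F_{j-1}]\Big\|_{r/2}^{1/2}+\Big(\sum\mathbb E|\xi_j|^r\Big)^{1/r}.$$

The constants depend only on $r$.

LEMMA A.1. *Let $r\ge2$. For $j_0\le j<j_1$, let $A_j$ be an $\mathcal F_j$-measurable matrix with $|A_j|\le1$, and $g_j\in L^r$ an $\mathcal F_j$-measurable vector. Let $\eta_{j+1}\in L^r$ be real, centered, $\mathcal F_{j+1}$-measurable and independent of $\mathcal F_j$. Define $u_{j_0}=0$ and $u_{j+1}=A_ju_j+g_j\eta_{j+1}$. Then*

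$$\Big\|\max_j|u_j|\Big\|_r\le C_r\Big\{\Big(\sum_j\|g_j\|_r^2\|\eta_{j+1}\|_2^2\Big)^{1/2}+\Big(\sum_j\|g_j\|_r^r\|\eta_{j+1}\|_r^r\Big)^{1/r}\Big\}.$$

PROOF. Let $u^*=\max_j|u_j|$ and $Q=(\sum_j|g_j|^2\eta_{j+1}^2)^{1/2}$. Both belong to $L^r$. We have

$$|u_{j+1}|^2\le|u_j|^2+2(A_ju_j)^Tg_j\eta_{j+1}+|g_j|^2\eta_{j+1}^2.$$

The middle terms are martingale differences, and their squares sum to at most $(2u^*Q)^2$. The Burkholder–Davis–Gundy inequality in $L^{r/2}$ and the Cauchy–Schwarz inequality give

$$\|u^*\|_r^2\le C\|u^*\|_r\|Q\|_r+\|Q\|_r^2.$$

Hence $\|u^*\|_r\le C'\|Q\|_r$. Finally, $Q^2$ is the quadratic variation of the real martingale $\sum|g_j|\eta_{j+1}$. The Rosenthal and Minkowski inequalities give the result. □
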